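\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\del}{\partial}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Holonomicity from one transcendence basis]
{Holonomicity of $A$-hypergeometric systems\\ from one transcendence basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $A$-hypergeometric systems are holonomic and
form a holonomic family over their parameter space. At a generic point of
a component of the characteristic variety, choose a transcendence basis
among the cotangent coordinates $\xi_j$. The toric equations force the
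corresponding columns of $A$ to be linearly independent, so the Euler
equations can be solved for the corresponding $x_j$. This leaves at most
$n$ independent coordinates. The proof uses no torus orbits, polyhedra,
transversality or homogenization, and it treats regular and irregular
systems together.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=(a_{ij})$ be a $d\times n$ integer matrix of rank $d$, with columns
$a_1,\dots,a_n$. Nothing else is assumed about $A$. Let $D$ be the complex
Weyl algebra in $x_1,\dots,x_n,\del_1,\dots,\del_n$, and let
$b=(b_1,\dots,b_d)$ be central variables. Let $H_A(b)$ be the left ideal
of $D[b]$ generated by
\begin{equation}\label{e:gens}
 \del^u-\del^v\quad(u,v\in\NN^n,\ u\ne v,\ Au=Av),
 \qquad
 \sum_{j=1}^n a_{ij}x_j\del_j-b_i\quad(1\le i\le d).
\end{equation}
Put $M_A(b)=D[b]/H_A(b)$. Substituting $\beta\in\CC^d$ for $b$ gives a
left ideal $H_A(\beta)\subseteq D$ and the \emph{$A$-hypergeometric system}
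\[
 M_A(\beta)=D/H_A(\beta)
 =M_A(b)\otimes_{\CC[b]}\CC[b]/\langle b-\beta\rangle .
\]

The \emph{symbol} of a nonzero operator $P=\sum_u p_u\del^u$ of order $m$
is $\sigma(P)=\sum_{|u|=m}p_u\xi^u$. The \emph{characteristic variety} of
$D/H$ is the common zero set in $\CC^{2n}$ of the symbols of the nonzero
elements of $H$. The module is \emph{holonomic} if this variety has
dimension at most $n$.

We reprove the main theorem of Berkesch, Griffeth and Miller
\cite[Theorem~2.1]{BGM}, which says that $M_A(b)$ is a \emph{holonomic
family} over $\CC^d$.

\begin{theorem}\label{t:main}
\leavevmode
\begin{enumerate}
\item $M_A(\beta)$ is holonomic for every $\beta\in\CC^d$.
\item $\CC(x)\otimes_{\CC[x]}M_A(b)$ is finitely generated over $\CC(x)[b]$.
\end{enumerate}
\end{theorem}

\subsection*{Previous proofs}
Part (1) is due to Gelfand and Gelfand \cite{GG} in the regular singular
case (see also \cite{GGZ}) and to Adolphson \cite[Theorem~3.9]{Ado} in
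general. Part (2) is due to Matusevich, Miller and Walther
\cite[Theorem~7.5]{MMW}.

Adolphson covers the characteristic variety by pieces indexed by faces of
a polytope. Schulze and Walther \cite{SW} treat a large class of
filtrations, using a polyhedral description of initial ideals of toric
ideals. Another route applies the Fourier transform and the holonomicity
of twisted equivariant $D$-modules supported on finitely many orbits; see
\cite[Part~II]{Hot} and \cite[\S5]{Kap}. Fu \cite{Fu} recently treated a
closely related module using the six-functor formalism.

The simplest earlier proof we know is that of \cite{BGM}, which the survey
\cite{RSSW} cites as an elementary proof. It has three ingredients:
\begin{enumerate}
\item[(i)] the decomposition of the toric variety of $A$ into orbits
indexed by the faces of a cone, with the dimensions of these orbits;
\item[(ii)] a tangent space computation showing that the Euler equations
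are transverse to each of the resulting strata;
\item[(iii)] when $(1,\dots,1)$ is not in the row span of $A$, a separate
reduction that adds a row and a column to $A$ and describes the initial
ideal of the toric ideal by means of the larger matrix.
\end{enumerate}
Step (iii) also needs care. The added row contributes the form
$\sum_jx_j\xi_j$, which need not lie in the original ideal (take
$A=(1\ \,2)$). One must therefore check that imposing this form does not
lower the dimension.

\subsection*{What is new}
Our contribution is the proof. Lemma~\ref{l:key}, a few lines of linear
algebra over a field, replaces all of (i)--(iii). The earlier proofs
describe the zero set of the toric equations, or of their symbols, and then
count dimensions stratum by stratum. We never describe this set. All we use
about a toric operator is that it is nonzero and involves only certain of
the $\del_j$. Its symbol automatically has the same property, so there is
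no separate inhomogeneous case.

As in \cite{BGM}, both parts of the theorem are deduced from a dimension
bound for an ideal of symbols. The link between algebraic dependence of
monomials and linear dependence of their exponents is classical; see
\cite[Chapter~4]{Stu}, and \cite{RST} for the language of algebraic
matroids. We have not found Lemma~\ref{l:key}, or this use of it, in the
literature.

Section~\ref{s:proof} is the entire proof of Theorem~\ref{t:main}.
Section~\ref{s:comp} contains three complements that the proof does not
need. The first extends the theorem to complex matrices and to operators
that are neither binomial nor homogeneous. The second checks that
$M_A(\beta)\neq0$. The third proves the other theorem of \cite{BGM}, on
systems of parameters, and determines exactly the fields over which it
holds.

\section{The proof}\label{s:proof}

We use one fact from dimension theory: the Krull dimension of a finitely
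generated domain over a field $k$ equals its transcendence degree
\cite[Theorem~5.6]{Mat}. Thus, for a proper ideal $J$ of
$k[x,\xi]=k[x_1,\dots,x_n,\xi_1,\dots,\xi_n]$,
\begin{equation}\label{e:dim}
 \dim k[x,\xi]/J=\max_{(y,\eta)}\ \trdeg_k k(y,\eta),
\end{equation}
where $(y,\eta)$ runs over the zeros of $J$ with coordinates in extension
fields of $k$.

\begin{lemma}\label{l:key}
Let $k$ be a field and let $a_1,\dots,a_n\in k^d$. Suppose that an ideal
$J\subseteq k[x,\xi]$ contains
\begin{enumerate}
\item[(E)] the $d$ entries of the vector $\sum_j x_j\xi_j\,a_j$, and
\item[(T)] a nonzero element of $k[\xi_j:j\in B]$, for every
$B\subseteq\{1,\dots,n\}$ such that $(a_j)_{j\in B}$ is linearly dependent.
\end{enumerate}
Then $\trdeg_k k(y,\eta)\le n$ for every zero $(y,\eta)$ of $J$ in an
extension field of $k$. Hence $\dim k[x,\xi]/J\le n$.
\end{lemma}

\begin{proof}
Choose $B$ so that $(\eta_j)_{j\in B}$ is a transcendence basis of
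$k(\eta)$ over $k$. By (T), the vectors $(a_j)_{j\in B}$ are linearly
independent. So there are linear forms $\ell_i$ with coefficients in $k$
such that $\ell_i(a_j)=\delta_{ij}$ for $i,j\in B$. Apply $\ell_i$ to the
equation $\sum_j y_j\eta_ja_j=0$ given by (E), and divide by $\eta_i$,
which is transcendental and hence nonzero:
\[
 y_i=-\frac1{\eta_i}\sum_{j\notin B}\ell_i(a_j)\,\eta_j\,y_j
 \qquad(i\in B).
\]
Therefore $k(y,\eta)$ is algebraic over the field generated over $k$ by
the $n$ elements $\eta_j$ $(j\in B)$ and $y_j$ $(j\notin B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $J\subseteq\CC[x,\xi]$ be generated by the symbols of the operators
\eqref{e:gens}. These symbols do not involve $b$, and they do not change
when $b$ is replaced by $\beta$. The symbols of the Euler operators give
(E). To check (T), suppose that $(a_j)_{j\in B}$ is linearly dependent.
The $a_j$ are integer vectors, so they satisfy a nontrivial integer
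relation. That is, $Au=Av$ for some distinct $u,v\in\NN^n$ supported in
$B$. Then $\sigma(\del^u-\del^v)$ is a nonzero element of
$\CC[\xi_j:j\in B]$. So Lemma~\ref{l:key} applies to $J$.

\smallskip
(1) The characteristic variety of $M_A(\beta)$ lies in the zero set of
$J$, which has dimension at most $n$.

\smallskip
(2) Fix $j$. The ideal $J$ meets the multiplicative set
$\CC[x,\xi_j]\setminus\{0\}$. Otherwise some prime containing $J$ would
miss this set, and the $n+1$ elements $x_1,\dots,x_n,\xi_j$ would be
algebraically independent in its residue field, contrary to the lemma.
Since $J$ is homogeneous in $\xi$, it therefore contains an element
$f_j\xi_j^{m_j}$ with $0\ne f_j\in\CC[x]$.

Write $f_j\xi_j^{m_j}=\sum_r q_r\,\sigma(G_r)$, where the $G_r$ are among
the operators \eqref{e:gens} and $q_r\neq0$ is homogeneous in $\xi$ of
degree $m_j-\ord G_r$. Choose $Q_r\in D$ with symbol $q_r$. Then
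\[
 \sum_r Q_rG_r=f_j\del_j^{m_j}+(\text{terms of order}<m_j)
\]
lies in $H_A(b)$. Let $u\in\NN^n$ have $u_j\ge m_j$. Multiplying on the
left by the monomial $\del^u/\del_j^{m_j}$ shows that $f_j\del^u$ is
congruent modulo $H_A(b)$ to an element of $D[b]$ of order less than
$|u|$. As $f_j$ is invertible in $\CC(x)$, induction on $|u|$ shows that
the finitely many $\del^u$ with $u_j<m_j$ for all $j$ generate
$\CC(x)\otimes_{\CC[x]}M_A(b)$ over $\CC(x)[b]$.
\end{proof}

\section{Complements}\label{s:comp}

\subsection{The proof needs no torus action}
A \emph{circuit} of a matrix is a minimal set of indices whose columns
are linearly dependent.

\begin{corollary}
Let $A$ be a complex $d\times n$ matrix of rank $d$. Theorem~\ref{t:main}
remains true if the binomials in \eqref{e:gens} are replaced by any set of
nonzero operators in $D$ that includes an element of $\CC[\del_j:j\in C]$
for each circuit $C$ of $A$.
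\end{corollary}

\begin{proof}
The binomials and the integrality of $A$ were used only to check (T).
Every dependent set contains a circuit $C$, and the symbol of a nonzero
element of $\CC[\del_j:j\in C]$ is a nonzero element of
$\CC[\xi_j:j\in C]$. So (T) still holds.
\end{proof}

The check of (E) and (T) is also unchanged if symbols are taken with
respect to a weight vector $L$ with $L_{x_j}+L_{\del_j}=c>0$ for all $j$.
Hence the $L$-characteristic variety of $M_A(\beta)$ has dimension at most
$n$. This recovers the dimension bound of \cite{SW}, though not the
description of the components given there.

\subsection{The fibers are nonzero}
Some authors reserve the word ``holonomic'' for nonzero modules. For
these, dimension at most $n$ means dimension exactly $n$, by Bernstein's
inequality. Theorem~\ref{t:main} holds under that convention too. This is
known, since the rank of $M_A(\beta)$ is at least a normalized volume
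\cite{SST,MMW}, but it also follows quickly from part (2) and the standard
series solutions.

\begin{proposition}
$M_A(\beta)\ne0$ for every $\beta\in\CC^d$.
\end{proposition}

\begin{proof}
Let $N=\CC(x)\otimes_{\CC[x]}M_A(b)$, and suppose that $M_A(\beta)=0$.
Then $N=\langle b-\beta\rangle N$. By Theorem~\ref{t:main}(2) and
Nakayama's lemma, $gN=0$ for some $g\in\CC(x)[b]$ with $g(\beta)=1$. Since
$A$ has rank $d$, the polynomial $g(Aw)$ in $w_1,\dots,w_n$ is nonzero. So
$g(\gamma)\ne0$ for some $\gamma\in A\NN^n$. It follows that
$\CC(x)\otimes_{\CC[x]}M_A(\gamma)=0$, so $H_A(\gamma)$ contains a nonzero
$f\in\CC[x]$.

Consider the nonzero formal power series
\[
 \varphi=\sum_{w\in\NN^n,\ Aw=\gamma}\frac{x^w}{w!}.
\]
It satisfies the Euler equations with parameter $\gamma$, and
$\del^u\varphi=\sum_{Aw=\gamma-Au}x^w/w!$ depends only on $Au$. So
$H_A(\gamma)$ annihilates $\varphi$. Then $f\varphi=0$, which is
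impossible in the domain $\CC[[x]]$.
\end{proof}

\subsection{Systems of parameters}
Now let $A$ be an integer matrix of any rank, and let $k$ be a field.
Write $Ax\xi$ for the entries of $\sum_jx_j\xi_ja_j$, and put
\[
 I_A=\langle\xi^u-\xi^v:Au=Av\rangle\subseteq k[x,\xi],
 \qquad
 R=k[x,\xi]/(I_A+\langle Ax\xi\rangle).
\]
Theorem~1.2 of \cite{BGM} states that $\dim R=n$. If $A$ has rank $d$,
then $k[x,\xi]/I_A\cong k[x,t^{a_1},\dots,t^{a_n}]$ has dimension $n+d$.
The equality $\dim R=n$ then says that the $d$ forms $Ax\xi$ are part of a
system of parameters for this ring.

In characteristic zero, Lemma~\ref{l:key} gives $\dim R\le n$ at once. The
arXiv version of \cite{BGM} allows any field, but some restriction is
needed. In characteristic $p$, take
\[
 A=\begin{pmatrix}p&0&1\\0&1&1\end{pmatrix}.
\]
The ideal defining $R$ is
$\langle\xi_1\xi_2^p-\xi_3^p,\ x_3\xi_3,\ x_2\xi_2+x_3\xi_3\rangle$. It lies
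in $\langle\xi_2,\xi_3\rangle$, so $\dim R\ge4>n$. This does not affect the
application in \cite{BGM}, which is over $\CC$.

Counting transcendence degrees gives the exact answer over every field.
Call $\tau\subseteq\{1,\dots,n\}$ \emph{admissible} if, whenever $Au=Av$
with $u,v\in\NN^n$, the vector $u$ is supported in $\tau$ exactly when $v$
is. The full set $\{1,\dots,n\}$ is always admissible. Let $A_\tau$ be the
submatrix with columns indexed by $\tau$.

\begin{proposition}
Over any field $k$,
\[
 \dim R=n+\max_{\tau\ \mathrm{admissible}}
 \bigl(\rank_\QQ A_\tau-\rank_k A_\tau\bigr).
\]
In particular, $\dim R=n$ in characteristic zero. In characteristic $p$,
$\dim R=n$ if and only if no $A_\tau$ with $\tau$ admissible drops rank
modulo $p$.
\end{proposition}

\begin{proof}
Let $(y,\eta)$ be a zero of $I_A+\langle Ax\xi\rangle$ in an extension
field, and let $\tau=\{j:\eta_j\ne0\}$. This set is admissible because
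$\eta^u=\eta^v$ whenever $Au=Av$. As in Section~\ref{s:proof},
algebraically independent $\eta_j$ have indices in $\tau$ and
$\QQ$-linearly independent columns. The equations $\sum_jy_j\eta_ja_j=0$
form a linear system in $y$ over $k(\eta)$, of rank $\rank_kA_\tau$. Hence
\[
 \trdeg_k k(\eta)\le\rank_\QQ A_\tau,
 \qquad
 \trdeg_{k(\eta)}k(y,\eta)\le n-\rank_kA_\tau .
\]

Conversely, let $\tau$ be admissible, and let $t_1,\dots,t_d$ be
indeterminates. Put $\eta_j=t^{a_j}$ for $j\in\tau$ and $\eta_j=0$
otherwise. Then $\eta$ satisfies the equations of $I_A$. It attains the
first bound, because Laurent monomials with $\QQ$-linearly independent
exponents are algebraically independent. To attain the second bound, let
$y$ be the general solution of the linear system, with new indeterminates
as its free variables. The formula now follows from \eqref{e:dim}.
\end{proof}

\begin{thebibliography}{RSSW21}

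\bibitem[Ado94]{Ado}
A.~Adolphson, \emph{Hypergeometric functions and rings generated by
monomials}, Duke Math. J. \textbf{73} (1994), 269--290.

\bibitem[BGM15]{BGM}
C.~Berkesch Zamaere, S.~Griffeth and E.~Miller, \emph{Systems of
parameters and holonomicity of $A$-hypergeometric systems}, Pacific J.
Math. \textbf{276} (2015), 281--286. Theorem numbers and comments refer to
arXiv:1302.0048.

\bibitem[Fu26]{Fu}
L.~Fu, \emph{The stable GKZ hypergeometric $\mathcal D$-module},
arXiv:2602.16941.

\bibitem[GG86]{GG}
I.~M.~Gelfand and S.~I.~Gelfand, \emph{Generalized hypergeometric
equations}, Dokl. Akad. Nauk SSSR \textbf{288} (1986), 279--283.

\bibitem[GGZ87]{GGZ}
I.~M.~Gelfand, M.~I.~Graev and A.~V.~Zelevinsky, \emph{Holonomic systems
of equations and series of hypergeometric type}, Dokl. Akad. Nauk SSSR
\textbf{295} (1987), 14--19.

\bibitem[Hot98]{Hot}
R.~Hotta, \emph{Equivariant $D$-modules}, arXiv:math/9805021.

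\bibitem[Kap98]{Kap}
M.~Kapranov, \emph{Hypergeometric functions on reductive groups},
Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World
Scientific, 1998, 236--281.

\bibitem[Mat86]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press,
1986.

\bibitem[MMW05]{MMW}
L.~F.~Matusevich, E.~Miller and U.~Walther, \emph{Homological methods for
hypergeometric families}, J. Amer. Math. Soc. \textbf{18} (2005),
919--941.

\bibitem[RSSW20]{RSSW}
T.~Reichelt, M.~Schulze, C.~Sevenheck and U.~Walther, \emph{Algebraic
aspects of hypergeometric differential equations}, arXiv:2004.07262.

\bibitem[RST18]{RST}
Z.~Rosen, J.~Sidman and L.~Theran, \emph{Algebraic matroids in action},
arXiv:1809.00865.

\bibitem[SST00]{SST}
M.~Saito, B.~Sturmfels and N.~Takayama, \emph{Gr\"obner deformations of
hypergeometric differential equations}, Springer, 2000.

\bibitem[SW08]{SW}
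M.~Schulze and U.~Walther, \emph{Irregularity of hypergeometric systems
via slopes along coordinate subspaces}, Duke Math. J. \textbf{142} (2008),
465--509.

\bibitem[Stu96]{Stu}
B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University
Lecture Series \textbf{8}, Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
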